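# A Sharp Threshold for Thrifty Equilibria in Fisher Markets with Approximately Optimal Bundles

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask what fraction of her optimal utility can be guaranteed to every buyer, in polynomial time, in a Fisher market with separable piecewise-linear concave (SPLC) utilities. We answer this question for *thrifty* equilibria, in which a buyer may keep part of her budget but must spend the rest optimally. The threshold is half the golden ratio, $(1+\sqrt5)/4\approx 0.809$. For every smaller constant, we give a deterministic polynomial-time algorithm that clears the market exactly and returns a Pareto optimal allocation. This improves on the factor $1/2$ obtained by maximizing Nash welfare. For every larger constant the problem is PPAD-complete, even with equal budgets, linear capped utilities and bounded degree. Both results are unconditional. Under the PCP-for-PPAD conjecture, the hardness persists when buyers may waste a small constant fraction of the money in the market.

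## 1 Introduction

In a Fisher market, buyers with fixed budgets compete for divisible goods. A *market equilibrium* sets prices at which all goods are sold and each buyer obtains a best bundle among those she can afford. Under mild conditions an equilibrium exists and its allocation is Pareto optimal. When budgets are equal, it is also envy-free.

**The complexity of market equilibria.** For linear utilities, equilibria are the solutions of a convex program [EG59]. For separable piecewise-linear concave (SPLC) utilities, finding one is PPAD-complete [CT09, VY11]. This remains so if demand may differ from supply by a constant [DFHM24b].

**Approximately optimal bundles.** One can instead insist on clearing, and give each buyer a $(1-\delta)$-fraction of the best utility she can afford. Garg, Tao and Végh [GTV25] showed that maximizing Nash welfare achieves $\delta=1/2$, which is the best published guarantee we know of. Deligkas, Fearnley, Hollender and Melissourgos [DFHM26] proved PPAD-hardness for some small, unspecified $\delta>0$ under the PCP-for-PPAD conjecture [BPR16], a proof of which has since been announced [Ope26]. These results leave almost the whole interval $(0,1/2)$ open.

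**Wasted money and thrifty equilibria.** A buyer can fall short of her optimum in two ways: she can leave money unspent, or she can spend it badly. Bad spending can destroy Pareto optimality. It is also the reason why [DFHM26] needs the PCP conjecture. Once spending on worthless goods is forbidden, their reduction is unconditional, although its constant $\delta$ is still very small.

We call an approximate equilibrium *thrifty* if no money is spent badly. That is, no buyer could get more utility for what she pays, or pay less for the utility she gets. The name follows its use for exact equilibria [BGHM16, GTV22]. A thrifty approximate equilibrium that clears the market is an exact equilibrium for reduced budgets, and its allocation is Pareto optimal. The Nash welfare solution of [GTV25] is thrifty. So we ask how far its guarantee can be improved without giving up this property.

### 1.1 Our Contribution

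Let $\varphi=(1+\sqrt5)/2$, and define
$$\delta^*=\frac{1}{1+\varphi^3}=1-\frac{\varphi}{2}=\frac{3-\sqrt5}{4}\approx 0.191 .$$
We show that $\delta^*$ is the exact threshold for SPLC markets.

- For every constant $\delta>\delta^*$, a thrifty equilibrium with $(1-\delta)$-optimal bundles and exact clearing can be found in polynomial time (Theorem 5.1).
- For every constant $\delta<\delta^*$, finding such an equilibrium is PPAD-complete (Theorem 4.1). This holds even if a small constant clearing error is allowed.

The output of the algorithm is in particular an approximate equilibrium in the sense of [GTV25, DFHM26]. With equal budgets, it is Pareto optimal and $0.809$-envy-free. The algorithm also handles the generalized network utilities of [GTV25], while the hardness result needs only linear capped utilities. Hence every class between these two has the same threshold.

The threshold also survives a small amount of waste.

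- Under the PCP-for-PPAD conjecture, for every $\delta<\delta^*$ there is a constant $\omega>0$ such that the problem stays PPAD-hard when an $\omega$-fraction of all money may be wasted arbitrarily (Theorem 4.2).

We do not determine the threshold when waste is unlimited. For that version our results give only the upper bound $\delta^*$. We also leave open the single value $\delta=\delta^*$.

### 1.2 Further related work

For Hylland–Zeckhauser markets, there is a constant-error algorithm [LTY26] and PCP-based hardness for a small constant [BLXZ26]. The same is true for the core with public goods [PV26]. In both cases the two constants are far apart. Tröbst and Vazirani [TV24] proved that envy-free Pareto optimal lotteries are PPAD-hard to find in matching markets, and that Nash welfare gives a factor $2$ there.

We use several known ideas. Our reduction starts from Pure-Circuit [DFHM24a]. Its buyers adapt the inverter buyers of [DFHM26], and our accounting of wasted money follows that paper. Encoding values by buyers' multipliers resembles the reduction for pacing equilibria in [CKK21].

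The algorithm searches over welfare weights, as in Negishi's approach [Neg60]. Lemma 5.3 is an instance of Topkis's monotonicity argument [Top78], and is closely related to the Gale-substitutes property of [GTV25]. Phase 2 of our search is similar in spirit to the algorithm for $1/3$-well-supported equilibria of polymatrix games in [DFHM24a].

## 2 Preliminaries

### 2.1 Fisher Markets

**Fisher markets.** A market has a set $G$ of goods, each in unit supply, and a set $B$ of buyers. Buyer $i$ has a budget $e_i>0$ and a concave non-decreasing utility $u_i:\mathbb R^G_{\ge0}\to\mathbb R_{\ge0}$ with $u_i(0)=0$. We write $E=\sum_i e_i$, and $\mathbf 1$ for the bundle consisting of the whole supply. All input data are rational.

A utility is *SPLC* if $u_i(y)=\sum_j u_{i,j}(y_j)$, where each $u_{i,j}$ is piecewise-linear and concave, and is given by the slopes and lengths of its segments. It is *linear capped* if each $u_{i,j}$ has the form $\sigma\min\{y_j,\ell\}$, where the *cap* $\ell$ may be infinite.

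For prices $p\ge0$, define the optimal utility and the cost of reaching utility $U$ by
$$V_i(p)=\sup\{u_i(y): p\cdot y\le e_i\},\qquad C_i(p,U)=\inf\{p\cdot y: u_i(y)\ge U\}.$$
Either may be infinite. The function $C_i$ is non-decreasing and convex in $U$. It is non-decreasing and positively homogeneous in $p$.

**Approximate equilibria.** A pair $(p,x)$ is an *$(\varepsilon,\delta)$-approximate equilibrium* if

1. every buyer has $p\cdot x_i\le e_i$ and $u_i(x_i)\ge(1-\delta)V_i(p)$, and
2. every good has $|\sum_i x_{i,j}-1|\le\varepsilon$.

**Thriftiness and waste.** The pair $(p,x)$ is *thrifty* if no buyer $i$ has a bundle $y$ with $u_i(y)\ge u_i(x_i)$ and $p\cdot y\le p\cdot x_i$, with at least one inequality strict. The *waste* of buyer $i$ is
$$W_i=p\cdot x_i-C_i(p,u_i(x_i)).$$
In a thrifty pair every $W_i$ is zero.

A thrifty $(0,\delta)$-approximate equilibrium is Pareto optimal. Indeed, a dominating allocation would cost strictly more than $\sum_i p\cdot x_i$, which is the value of the whole supply. If budgets are equal, then each buyer can afford every other buyer's bundle, so $u_i(x_i)\ge(1-\delta)u_i(x_k)$ for all $i$ and $k$.

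**Membership in PPAD.** An SPLC market satisfies the *sufficient condition* if every buyer has some strictly increasing $u_{i,j}$. For such markets, finding an exact equilibrium is in PPAD [VY11]. Exact equilibria of these markets are thrifty, because any money saved could buy more utility. So the problems in Section 4 all lie in PPAD.

### 2.2 Pure-Circuit and the PCP conjecture for PPAD

A Pure-Circuit instance consists of variables and gates. Every variable is the output of exactly one gate, and the three variables of a gate are distinct. The task is to give each variable a value in $\{0,1,\bot\}$ so that all gates are satisfied.

- A NAND gate has two inputs and one output. If both inputs are $1$, the output must be $0$. If some input is $0$, the output must be $1$.
- A PURIFY gate has one input and two outputs. At least one output must lie in $\{0,1\}$. If the input lies in $\{0,1\}$, both outputs must equal it.

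**Theorem 2.1** ([DFHM24a]; see [DFHM26, Theorem 2.1]). *Pure-Circuit is PPAD-complete on instances in which each variable is an input of exactly one gate.*

By [DFHM26, Theorem 2.2], the PCP-for-PPAD conjecture is equivalent to the following statement.

**PCP-for-PPAD Conjecture.** *There is a constant $\beta>0$ such that, on these instances, satisfying all but a $\beta$-fraction of the gates is PPAD-hard.*

Only Theorem 4.2 uses this statement, and we keep it there as an explicit hypothesis.

## 3 Technical Overview

### 3.1 Hardness below the threshold

A thrifty buyer has a *multiplier* $w$, which is the money she is willing to pay for one more unit of utility. Consider a buyer with budget $1$ who gets almost all of her utility, namely one unit, from a single capped good. We arrange that this good has price $\min\{w,X\}$, where $X$ is proportional to the multiplier of another buyer. We also give her an uncapped good of negligible total value, so that in her optimal bundle she could buy any amount of further utility at rate $w$.

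Her budget forces $\min\{w,X\}\le1$. When $X<1$, approximate optimality forces $(1-\delta)(1+(1-X)/w)\le1$. With $c=(1-\delta)/\delta$, the two constraints read
$$X>1\ \Rightarrow\ w\le1,\qquad\qquad w\ge c(1-X).\tag{1}$$

Such a buyer is an inverter. Suppose that the other multiplier is either at most $1$ or more than $r$, and that $X$ is this multiplier divided by $r$. Then $w$ is, respectively, at least $c(1-1/r)$ or at most $1$. So the gap $r$ is amplified exactly when it lies between the roots $r_-<r_+$ of $r^2-cr+c$.

To build a PURIFY gate, we split a gap $r$ into two gaps $\sqrt r$ and amplify each of them back to $r$. This is possible when $r_-^2<r_+$. Since $r_-r_+=r_-+r_+=c$, the borderline case is $r_-=\varphi$, $r_+=\varphi^2$ and $c=\varphi^3$.

### 3.2 An algorithm above the threshold

We show that every SPLC market reduces to constraints of the form (1). We give each buyer one weight for each level of utility, and solve a welfare linear program with these weights. Every choice of weights yields a thrifty allocation that clears the market. The allocation is an approximate equilibrium provided that each weight $w$ satisfies (1), where $X$ is now the cost of its utility level as a fraction of the budget.

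The costs depend on all of the weights, but they do so monotonically and homogeneously. We start with all weights large and lower them together, freezing a weight once its level is affordable. This descent can continue whenever the common value of the unfrozen weights lies outside $[r_-,r_+]$. To cross that interval we use a separate procedure, which takes the common value from $s^2$ to $s$. It clears the interval when $r_+<r_-^2$, which is exactly when the PURIFY construction fails.

## 4 Hardness Below the Threshold

Following [DFHM26], a family of markets is *simple* if:

- utilities are linear capped and satisfy the sufficient condition;
- all budgets are $1$;
- the number of goods valued by a buyer, the number of buyers valuing a good, and the ratios between a buyer's non-zero slopes are bounded by constants.

**Theorem 4.1.** *For every constant $\delta<\delta^*$ there is a constant $\varepsilon>0$ such that finding a thrifty $(\varepsilon,\delta)$-approximate equilibrium in simple Fisher markets is PPAD-hard.*

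**Theorem 4.2.** *Assume the PCP-for-PPAD conjecture. For every constant $\delta<\delta^*$ there are constants $\varepsilon,\omega>0$ such that finding an $(\varepsilon,\delta)$-approximate equilibrium with $\sum_i W_i\le\omega E$ in simple Fisher markets is PPAD-hard.*

One reduction proves both theorems. Decreasing $\delta$ only removes solutions, so we may assume that $\delta>0$. Fix a rational $c$ with
$$\varphi^3<c<\frac{1-\delta}{\delta},$$
and put $g(r)=c(1-1/r)$. We use the identity
$$r-\varphi^3\Big(1-\frac1r\Big)=\frac{(r-\varphi)(r-\varphi^2)}{r}.\tag{2}$$

By (2), we have $g(\varphi)>\varphi$ and $g(\varphi^2)>\varphi^2$. Choose a rational $s\ge3/2$ so close to $\varphi$ that $g(s)>s$ and $g(s^2)>s^2$. Since $g$ is concave, $g(r)-r$ has a positive minimum on $[s,s^2]$. Hence, for a large enough odd constant $L$, the equally spaced numbers $s=r_0<r_1<\dots<r_L=s^2$ satisfy
$$g(r_{j-1})>r_j\qquad(1\le j\le L).\tag{3}$$

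### 4.1 Inverter networks

In an *inverter network*, each node $k$ has a threshold $\theta_k\in[s,s^2]$ and a set $I(k)$ of one or two other nodes as inputs. Each node is an input of at most two nodes. For a vector $w\ge0$ indexed by the nodes, let
$$X_k(w)=\frac{1}{\theta_k}\min_{i\in I(k)}w_i .$$
We say that $w$ *satisfies* node $k$ if the following two conditions hold.

- **(N1)** If $X_k(w)>1$, then $w_k\le1$.
- **(N2)** If $X_k(w)\le2/3$, then $w_k\ge c(1-X_k(w))$.

Given a Pure-Circuit instance as in Theorem 2.1, we build a network whose nodes include the variables.

**NAND gates.** The output variable has the two input variables as its inputs, and has threshold $s^2$.

**PURIFY gates.** Let the input be $a$ and the outputs be $b$ and $d$. We attach two paths of $L+1$ nodes to $a$, in which each node has its predecessor as its only input.

- The first path has thresholds $s,r_0,\dots,r_{L-1}$, and its last node is $b$.
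- The second path has thresholds $s^2,r_0,\dots,r_{L-1}$, and its last node is $d$.

Every node belongs to exactly one gate, namely the gate that defines its inputs.

**Mapping of solutions.** A variable $a$ gets value $0$ if $w_a\le1$, value $1$ if $w_a>s^2$, and value $\bot$ otherwise.

**Lemma 4.3.** *If $w$ satisfies all nodes belonging to a gate, then the resulting assignment satisfies that gate.*

*Proof.* Let $k$ be the output of a NAND gate. If both inputs are $1$, then $X_k>1$, so $w_k\le1$. If some input is $0$, then $X_k\le1/s^2\le2/3$, so $w_k\ge g(s^2)>s^2$.

Now consider a PURIFY gate. Take one of the last $L$ nodes of a path, with threshold $r_{j-1}$. If its input exceeds $r_{j-1}$, then its value is at most $1$. If its input is at most $1$, then its value is at least $g(r_{j-1})$, which exceeds $r_j$ by (3). Since $L$ is odd, it follows by induction that:

- if the first node of a path is at most $1$, then the last node exceeds $s^2$;
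- if the first node of a path exceeds $s$, then the last node is at most $1$.

Apply (N1) and (N2) to the first nodes of the two paths, and use $g(s)>s$. For the first path, $w_a>s$ makes $b$ equal to $1$, and $w_a\le1$ makes it $0$. For the second path, $w_a>s^2$ makes $d$ equal to $1$, and $w_a\le s$ makes it $0$. So an input in $\{0,1\}$ is copied to both outputs. Moreover, either $w_a>s$ or $w_a\le s$, so at least one output always lies in $\{0,1\}$. ∎

### 4.2 Construction of the market

**Setting the parameters.** For a rational $\eta\in(0,1/10]$, put
$$\varepsilon=\frac\eta2,\qquad \tau=\frac{\eta^2}{6},\qquad \kappa=\eta+\frac{1+\tau}{1-5\eta}.$$
We choose $\eta$ so small that
$$\frac{1-\eta-\kappa X}{\kappa\left(\frac{1+6\eta}{1-\delta}-1+3\eta\right)}\ \ge\ c(1-X)\qquad\text{for all }X\in[0,2/3].\tag{4}$$
This is possible. As $\eta\to0$, the left side converges uniformly to $\frac{1-\delta}{\delta}(1-X)$. This limit exceeds the right side by at least $\frac13(\frac{1-\delta}{\delta}-c)>0$.

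**Buyers and goods.** For each node $k$ we create a buyer $k$ with budget $1$, a *private good* $z_k$, and a *wire good* $q_k$. Put $\ell_k=1+\eta-2\eta|I(k)|$, so that $1-3\eta\le\ell_k\le1$. The utility of buyer $k$ is
$$u_k(y)=\eta\,y_{z_k}+\min\{y_{q_k},\ell_k\}+\sum_{k':\,k\in I(k')}\frac{1}{\theta_{k'}}\min\{y_{q_{k'}},2\eta\}.$$

Each buyer values at most four goods, each good is valued by at most three buyers, and all non-zero slopes lie in $[\eta,1]$. So these markets are simple. The caps on a wire good add up to $1+\eta$, and each of them is at least $2\eta$.

### 4.3 Properties of the buyers

Fix an $(\varepsilon,\delta)$-approximate equilibrium $(p,x)$. Every private good has positive price, since otherwise its buyer would have infinite optimal utility. Define
$$\mu_k=p_{z_k}/\eta,\qquad w_k=\mu_k/\kappa .$$
Thus $\mu_k$ is what buyer $k$ pays for one unit of utility from her private good.

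If buyer $i$ values a wire good with slope $\sigma$, we call $\sigma\mu_i$ her *bid* for it. The lowest bid for $q_k$ is
$$m_k=\kappa\cdot\min\{w_k,X_k(w)\}.$$

A buyer's holding of a good that she values is *useful* up to her cap. All other holdings are *useless*. Let $F_j$ be the total money spent on useless holdings of good $j$. Dropping useless holdings does not change a buyer's utility, so
$$\sum_j F_j\le\sum_i W_i.\tag{5}$$

We call node $k$ *clean* if $F_{q_k}\le\tau$, and every buyer $i$ who values $q_k$ has $W_i\le\tau$ and $F_{z_i}\le\tau$. The next lemma says that the wire good of a clean node is priced close to its lowest bid.

**Lemma 4.4.** *If node $k$ is clean, then $|p_{q_k}-m_k|\le\eta$.*

*Proof.* Write $P=p_{q_k}$. For the upper bound, suppose that $P>m_k$. Let $i$ be a lowest bidder, and let $a$ be her useful holding of $q_k$. At least $1-\eta/2$ units of $q_k$ are sold. The other buyers hold at most $1-\eta$ units usefully, and at most $\tau/P$ units are held uselessly. Hence $a\ge\eta/2-\tau/P$.

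Buyer $i$ could drop $q_k$ and recover the lost utility from her private good, at cost $m_ka$. So $(P-m_k)a\le W_i\le\tau$. Therefore
$$(P-m_k)\frac\eta2\ \le\ \tau+(P-m_k)\frac{\tau}{P}\ \le\ 2\tau,$$
which gives $P-m_k\le4\tau/\eta\le\eta$.

For the lower bound, note that at most $1+\eta/2$ units are sold, while the caps add up to $1+\eta$. So one of the at most three buyers who value $q_k$ is at least $\eta/6$ below her cap. Call her $i$, and let $\sigma\le1$ be her slope for $q_k$. There are two cases.

- She holds at least $1/6$ of $z_i$. Then she could replace $\sigma/6$ units of $z_i$ by $\eta/6$ units of $q_k$ without changing her utility. This saves $(\sigma\mu_i-P)\eta/6$, which must be at most $\tau$. So $m_k\le\sigma\mu_i\le P+\eta$.
- She holds less than $1/6$ of $z_i$. Then at least half a unit of $z_i$ is held uselessly, so $\eta\mu_i/2\le\tau$. So $m_k\le\mu_i\le\eta\le P+\eta$. ∎

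**Lemma 4.5.** *If node $k$ is clean, then $w$ satisfies it.*

*Proof.* Write $P=p_{q_k}$ and $X=X_k(w)$. The buyers in $I(k)$ hold at most $4\eta$ units of $q_k$ usefully. So buyer $k$ spends at least $(1-5\eta)P-\tau$ on this good. Her budget is $1$, and hence $P\le(1+\tau)/(1-5\eta)$. Lemma 4.4 now gives $m_k\le\kappa$, that is, $\min\{w_k,X\}\le1$. This proves (N1).

Now suppose that $X\le2/3$. By Lemma 4.4 we have $P\le\kappa X+\eta$, which is less than $1$ by (4). Buyer $k$ can therefore afford $\ell_k$ units of $q_k$ and still spend $1-P$ on her private good. Thus
$$V_k(p)\ \ge\ 1-3\eta+\frac{1-\eta-\kappa X}{\kappa w_k}.$$
She actually gets utility at most $2\eta$ from her private good, at most $1$ from $q_k$, and at most $4\eta$ from other wire goods. So $(1-\delta)V_k(p)\le1+6\eta$. Rearranging shows that $w_k$ is at least the left side of (4). This proves (N2). ∎

### 4.4 Correctness of the reduction

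*Proof of Theorem 4.1.* If $(p,x)$ is thrifty, then all $W_i$ are zero. By (5), so are all $F_j$. Hence every node is clean. By Lemmas 4.5 and 4.3, the assignment obtained from $w$ satisfies every gate. Both the market and the assignment can be computed in polynomial time, so Theorem 2.1 completes the proof. ∎

*Proof of Theorem 4.2.* Let the circuit have $N$ gates. There are at most $2(L+1)N$ buyers, so $E\le2(L+1)N$. Suppose that $\sum_iW_i\le\omega E$. Then at most $\omega E/\tau$ buyers have $W_i>\tau$. By (5), at most $\omega E/\tau$ goods have $F_j>\tau$.

A buyer values at most three wire goods. So each of these buyers and goods prevents at most three nodes from being clean. By Lemmas 4.5 and 4.3, at most
$$6\omega E/\tau\ \le\ 12(L+1)\omega N/\tau$$
gates fail. With $\omega=\beta\tau/(12(L+1))$, this is at most $\beta N$. ∎

## 5 A Polynomial-Time Algorithm Above the Threshold

We present the algorithm for the generalized network utilities of [GTV25], and we allow infinite capacities.

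**Generalized network utilities.** Buyer $i$ has a directed multigraph whose nodes include the goods and a sink $o_i$. No arc enters a good. This loses no generality, because each good can be joined to a private copy of itself. Each arc $a$ has a capacity $\ell_a\in[0,\infty]$ and a gain $\sigma_a\ge0$. If $f_a\in[0,\ell_a]$ units of flow leave its tail, then $\sigma_af_a$ units reach its head.

Let $\mathrm{net}_f(v)$ be the flow reaching $v$ minus the flow leaving $v$. A flow is *feasible for a bundle $y$* if $\mathrm{net}_f(j)\ge-y_j$ at every good $j$, and $\mathrm{net}_f(v)\ge0$ at every *internal* node, meaning every node other than the goods and the sink. The utility $u_i(y)$ is the largest value of $\mathrm{net}_f(o_i)$ over such flows. We require that it is finite, that $u_i(0)=0$, and that $u_i(\mathbf 1)>0$.

An SPLC utility is the special case with one arc from $j$ to $o_i$ for each segment of $u_{i,j}$. The gain is the slope of the segment and the capacity is its length.

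**Theorem 5.1.** *For every constant $\delta>\delta^*$, there is a deterministic polynomial-time algorithm that finds a thrifty $(0,\delta)$-approximate equilibrium of any Fisher market with generalized network utilities. In particular, this holds for SPLC utilities.*

The constants in this section are chosen afresh. Since $1-\delta<\varphi^3/(1+\varphi^3)$, we can fix rationals $c\in(1,\varphi^3)$ and $\eta>0$ with
$$\frac{c}{(1+c)(1+\eta)}\ \ge\ 1-\delta.\tag{6}$$

**Utility levels.** For each buyer $i$, put $U_{i,0}=0$ and
$$U_{i,t}=(1+\eta)^{t-1}\cdot\frac{e_i}{2E}\,u_i(\mathbf 1)\qquad(1\le t\le T_i),$$
where $T_i$ is the first index with $U_{i,T_i}>u_i(\mathbf 1)$. Let $\Delta_{i,t}=U_{i,t}-U_{i,t-1}$, and let $K=\{(i,t):1\le t\le T_i\}$. The set $K$ has polynomial size, and the levels have polynomial bit length.

### 5.1 Step 1: Turn weights into prices

Given weights $w\in\mathbb R^K_{>0}$, define
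$$\gamma_{i,t}=\max_{t'\ge t}\ \frac{e_i\,w_{i,t'}}{U_{i,t'}} .$$
These numbers are positive and non-increasing in $t$. Take the union of the buyers' networks, which share only the goods, and consider the linear program
$$
\begin{aligned}
\max\quad&\textstyle\sum_{i,t}\gamma_{i,t}h_{i,t}\\
\text{s.t.}\quad&\mathrm{net}_f(j)\ge-1&&\text{for each good }j,\\
&\mathrm{net}_f(v)\ge0&&\text{for each internal node }v,\\
&\mathrm{net}_f(o_i)\ge\textstyle\sum_t h_{i,t}&&\text{for each buyer }i,\\
&0\le f_a\le\ell_a,\quad 0\le h_{i,t}\le\Delta_{i,t}.
\end{aligned}
$$

This program is feasible and bounded. Give the constraint at node $v$ a dual variable $\pi_v\ge0$, and write $\rho_a=\sigma_a\pi_{\mathrm{head}(a)}-\pi_{\mathrm{tail}(a)}$. The dual program minimizes
$$D(\pi,\gamma)=\sum_{j\in G}\pi_j+\sum_a\ell_a\,\rho_a^++\sum_{i,t}\Delta_{i,t}\,(\gamma_{i,t}-\pi_{o_i})^+$$
over $\pi\ge0$. Here $\xi^+=\max\{\xi,0\}$ and $\infty\cdot0=0$.

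Let $(f,h)$ be a primal optimum. Let $\pi$ be a dual optimum that minimizes $\sum_v\pi_v$ among all dual optima. Both can be found by linear programming. Put $p_j=\pi_j$ and $\mu_i=\pi_{o_i}$. Let $x_{i,j}$ be the flow leaving good $j$ in the network of buyer $i$, and then give any unallocated supply to an arbitrary buyer. Every good now clears exactly.

**Lemma 5.2.** *For every buyer $i$, the following hold.*

1. *We have $\mu_i>0$, and $x_i$ maximizes $\mu_iu_i(y)-p\cdot y$ over all bundles $y$. In particular, $(p,x)$ is thrifty.*
2. *If $u_i(x_i)>U_{i,t-1}$, then $\mu_i\le\gamma_{i,t}$. If $u_i(x_i)<U_{i,t}$, then $\mu_i\ge\gamma_{i,t}$.*

*Proof.* By complementary slackness,
$$\gamma_{i,t}>\mu_i\ \Rightarrow\ h_{i,t}=\Delta_{i,t},\qquad \gamma_{i,t}<\mu_i\ \Rightarrow\ h_{i,t}=0.\tag{7}$$
If $\mu_i=0$, then $\mathrm{net}_f(o_i)\ge U_{i,T_i}>u_i(\mathbf 1)$, which is impossible. So $\mu_i>0$, and hence $\mathrm{net}_f(o_i)=\sum_th_{i,t}$.

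In the rest of the proof, sums range over the network of buyer $i$. Let $R=\sum_a\ell_a\rho_a^+$. If a flow $f'$ is feasible for a bundle $y$, then
$$\mu_i\,\mathrm{net}_{f'}(o_i)-p\cdot y\ \le\ \sum_v\pi_v\,\mathrm{net}_{f'}(v)\ =\ \sum_af'_a\rho_a\ \le\ R .$$
Hence $\mu_iu_i(y)-p\cdot y\le R$ for every $y$.

Now take $y=x_i$, and let $f'$ be the restriction of $f$ to this network. Both inequalities are tight by complementary slackness, which also shows that any unallocated supply had price zero. Since $\mathrm{net}_f(o_i)\le u_i(x_i)$, it follows that $x_i$ is a maximizer and that $u_i(x_i)=\mathrm{net}_f(o_i)=\sum_th_{i,t}$.

For the second claim, recall that $\gamma_{i,t}$ is non-increasing in $t$. If $\mu_i>\gamma_{i,t}$, then (7) gives $h_{i,t'}=0$ for all $t'\ge t$, so $u_i(x_i)\le U_{i,t-1}$. If $\mu_i<\gamma_{i,t}$, then (7) gives $h_{i,t'}=\Delta_{i,t'}$ for all $t'\le t$, so $u_i(x_i)\ge U_{i,t}$. ∎

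### 5.2 Step 2: Show that costs are monotone in the weights

Write $p(w)$ for the prices obtained in Step 1, and define
$$X_{i,t}(w)=C_i(p(w),U_{i,t})/e_i\ \in[0,\infty].$$
This is the cost of level $t$ as a fraction of buyer $i$'s budget. It can be computed by linear programming.

**Lemma 5.3.** *The prices $p(w)$ are uniquely determined. For every $r>0$,*
$$w\le r\,w'\quad\Longrightarrow\quad X(w)\le r\,X(w').\tag{8}$$

*Proof.* Write $\wedge$ and $\vee$ for the coordinatewise minimum and maximum. We first claim that, whenever $\gamma\le\gamma'$,
$$D(\pi\wedge\pi',\gamma)+D(\pi\vee\pi',\gamma')\ \le\ D(\pi,\gamma)+D(\pi',\gamma').\tag{9}$$

We check this term by term. The linear terms contribute equally to both sides. Every other term has the form $\psi(\sigma\xi-\zeta)$, where $\psi$ is convex, $\sigma\ge0$, and $\xi,\zeta$ are coordinates of $(\pi,\gamma)$. If the two pairs $(\xi,\zeta)$ and $(\xi',\zeta')$ are comparable, then this term also contributes equally. Otherwise, the two arguments of $\psi$ on the left lie between the two on the right and have the same sum. Convexity then gives the inequality.

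Now let $\pi$ and $\pi'$ be dual optima of least coordinate sum for $\gamma$ and $\gamma'$. We have $D(\pi\vee\pi',\gamma')\ge D(\pi',\gamma')$. So (9) shows that $\pi\wedge\pi'$ is optimal for $\gamma$. Since $\pi$ has least coordinate sum, $\pi\wedge\pi'=\pi$, that is, $\pi\le\pi'$. The case $\gamma=\gamma'$ gives uniqueness.

We also have $D(r\pi,r\gamma)=rD(\pi,\gamma)$. So the map $\gamma\mapsto\pi$ is monotone and positively homogeneous. The same is true of the maps $w\mapsto\gamma$ and $p\mapsto C_i(p,U_{i,t})$. Composing the three maps gives (8). ∎

### 5.3 Step 3: Reduce equilibrium to two conditions on the weights

We call $w\in[1,\infty)^K$ *valid* if every $k\in K$ satisfies the following two conditions.

- **(C1)** $w_k=1$ or $X_k(w)\le1$.
- **(C2)** $w_k\ge c\,(1-X_k(w))$.

**Lemma 5.4.** *If $w$ is valid, then the pair $(p,x)$ from Step 1 is a thrifty $(0,\delta)$-approximate equilibrium.*

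*Proof.* Clearing and thriftiness were shown in Step 1. Fix a buyer $i$ and drop her index. Let $v=u(x)$ be her utility and let $b=p\cdot x$ be her spending. Lemma 5.2(1) gives $b=C(p,v)$. Comparing $x$ with the empty bundle in the same lemma gives $b\le\mu v$.

*The budget constraint.* If $v=0$, then $b=0$. Otherwise, choose $t$ with $U_{t-1}<v\le U_t$. If $X_t\le1$, then $b\le C(p,U_t)\le e$.

If $X_t>1$, then $X_{t'}>1$ for all $t'\ge t$. By (C1), all of these levels have weight $1$, so $\gamma_t=e/U_t$. Lemma 5.2(2) gives $b\le\mu v\le\gamma_tU_t=e$.

*Approximate optimality.* Now choose $t$ with $U_{t-1}\le v<U_t$. Such a $t$ exists because $v\le u(\mathbf 1)<U_T$. Lemma 5.2(2) and (C2) give
$$\mu\ \ge\ \gamma_t\ \ge\ \frac{e\,w_t}{U_t}\ \ge\ \frac{c\,(e-C(p,U_t))}{U_t}.\tag{10}$$

Let $V$ be her optimal utility. It is finite by Lemma 5.2(1), and it is attained because it is the value of a linear program. By the same lemma, the convex function $U\mapsto C(p,U)-\mu U$ is minimized at $v$. So it is non-decreasing on $[v,\infty)$. If $V>U_t$, this and (10) give
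$$\mu(V-U_t)\ \le\ C(p,V)-C(p,U_t)\ \le\ e-C(p,U_t)\ \le\ \mu U_t/c .$$
So in all cases $V\le(1+1/c)\,U_t$.

All buyers respect their budgets and all goods clear, so $\sum_jp_j\le E$. Hence the buyer can afford the bundle $(e/E)\mathbf 1$. By concavity, $V\ge(e/E)\,u(\mathbf 1)=2U_1$. Since $c>1$, this rules out $t=1$. Therefore $U_t=(1+\eta)U_{t-1}\le(1+\eta)v$, and (6) gives $v\ge(1-\delta)V$. ∎

### 5.4 Step 4: Find valid weights

This step uses nothing about the market except (8).

**Lemma 5.5.** *Let $1<c<\varphi^3$, and let $X:\mathbb R^K_{>0}\to[0,\infty]^K$ satisfy (8). A valid vector can be found with $O(|K|)$ evaluations of $X$. The entries of the queried vectors and of the output lie in a finite set of rationals that depends only on $c$.*

*Proof.* Put $g(r)=c(1-1/r)$. By (2) and $c<\varphi^3$, we have $g(r)<r$ on $[1,\varphi]\cup[\varphi^2,5]$. By continuity, there is a rational $s$ close to $\varphi$ such that
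$$g(r)<r\qquad\text{on }[1,s]\cup[s^2,5].$$
The difference $r-g(r)$ has a positive minimum on this set. So there are two finite decreasing sequences of rationals, one from $5$ to $s^2$ and one from $s$ to $1$, in which consecutive terms $r>r'$ satisfy $r'\ge g(r)$.

**The algorithm.** We maintain a vector $w$, and each coordinate is either *active* or *frozen*. Initially every coordinate is active and has value $5$.

A *descent step* from $r$ to $r'$ applies when all active coordinates have value $r$. It evaluates $X(w)$, freezes every active $k$ with $X_k(w)\le1$, and lowers the other active coordinates to $r'$.

1. **Phase 1.** Apply descent steps along the sequence from $5$ to $s^2$.
2. **Phase 2.** Call an active coordinate *high* if its value is $s^2$. At any moment, let $\bar w$ be the current vector with all active coordinates replaced by $s$. Apply the following rules, to one coordinate at a time, for as long as possible.
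   - (a) If $k$ is high and $X_k(w)\le1$, then freeze $k$.
   - (b) If $k$ is high and $X_k(\bar w)>1$, then lower $w_k$ to $s$ and keep $k$ active.

   When neither rule applies, perform the *closing move*: lower all remaining high coordinates to $s$ and freeze them.
3. **Phase 3.** All active coordinates now have value $s$. Apply descent steps along the sequence from $s$ to $1$.

Phases 1 and 3 use a constant number of evaluations. Each rule in Phase 2 removes a high coordinate, so that phase uses $O(|K|)$ evaluations.

Let $w^*$ be the final vector. Coordinates never increase, and frozen coordinates never change. So at all times $1\le w^*\le w$, and $w^*$ agrees with $w$ on the frozen coordinates.

**Condition (C1).** A coordinate that is never frozen ends with value $1$. Suppose instead that $k$ is frozen at some point. Then $X_k(w)\le1$ holds for the current vector at some time. For descent steps and rule (a), this is the freezing condition. For the closing move, the new current vector is $\bar w$, and $X_k(\bar w)\le1$ because rule (b) did not apply. Since $w^*\le w$, property (8) gives $X_k(w^*)\le1$.

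**Condition (C2).** If $k$ is never lowered, then $w^*_k=5>c$. Otherwise, consider the last time it is lowered. It is enough to find a vector $y$ and a number $r$ with
$$X_k(y)>1,\qquad y\le r\,w^*,\qquad w^*_k\ge g(r).\tag{11}$$
Indeed, (8) then gives $X_k(w^*)>1/r$, and so $c(1-X_k(w^*))\le g(r)\le w^*_k$. There are three cases.

- *A descent step from $r$ to $r'$.* Let $y$ be the vector before the step. We have $X_k(y)>1$ because $k$ was not frozen. The active coordinates of $y$ equal $r$ and the others agree with $w^*$, so $y\le rw^*$. Finally, $w^*_k=r'\ge g(r)$.
- *Rule (b).* Take $y=\bar w$ and $r=s$. The rule gives $X_k(y)>1$. The active coordinates of $y$ equal $s$ and the others agree with $w^*$, so $y\le sw^*$. Finally, $w^*_k=s\ge g(s)$.
- *The closing move.* Let $y$ be the vector before the move, and take $r=s$. We have $X_k(y)>1$ because rule (a) did not apply. The high coordinates of $y$ equal $s^2$ and end with value exactly $s$. Its other active coordinates equal $s$ and end with value at least $1$. Its frozen coordinates agree with $w^*$. So $y\le sw^*$, and again $w^*_k=s\ge g(s)$.

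Thus (11) holds in every case, and $w^*$ is valid. ∎

### 5.5 Completing the proof of Theorem 5.1

By Lemma 5.3, we can apply Lemma 5.5 to the map $X$ from Step 2. Each of the $O(|K|)$ evaluations solves polynomially many linear programs of polynomial size. So we obtain valid weights in polynomial time. We then run Step 1 with these weights. By Lemma 5.4, the result is a thrifty $(0,\delta)$-approximate equilibrium. ∎
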